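\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Hc}{\mathcal H}
\newcommand{\af}{\mathfrak a}
\newcommand{\ef}{\mathfrak e}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Huygens' principle on Lorentzian symmetric spaces\\ and around a magnetic monopole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

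\begin{abstract}
Hadamard asked which hyperbolic equations of second order satisfy Huygens' principle. We answer the question for the operators $\Box+b$, with $b$ constant, on all Lorentzian symmetric spaces. There are three families, all of even dimension. Two are the expected ones: the spaces of constant curvature, and the spaces whose root multiplicities are all even. The third consists of the products of an anti-de Sitter space with $S^{2k}$, $\CC P^{2k+1}$, $\mathbb HP^k$ or the Cayley plane, of matching radius, and of their duals. It contains the massless wave equation on the string background $AdS_4\times\CC P^3$. This family is found by treating a symmetric space of rank one as a sector of the Dirac monopole. For integer charge, the tail of the fundamental solution is carried by the finitely many multiplets that the monopole removes from the spectrum, and it vanishes when they lie at the zeros of one explicit polynomial. The same computation gives Huygens operators on Minkowski space whose first-order terms cannot be gauged away. In even dimension $n$, the wave equation in the field of a monopole of charge $q$ with the potential $q^2/r^2$, and the damped equation $u_{tt}+2q\,u_t/|x|=\Delta u$, satisfy Huygens' principle exactly when $q$ is an integer and $n\ge2|q|+4$.
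\end{abstract}

\section{Introduction}

A flash emitted in three-dimensional space reaches an observer at one instant and leaves nothing behind. This is Huygens' principle in the strict sense: the fundamental solution of the wave equation is supported on the light cone and has no tail inside it. Hadamard \cite{Had} showed that the property requires an even number $n\ge4$ of space-time dimensions, and asked for all the equations that have it. Among real equations with flat principal part in four dimensions, only the wave equation does, up to trivial transformations \cite{Mat,Had42}. Stellmacher \cite{Ste} found other examples for $n\ge6$, and G\"unther \cite{Gun65} showed that the principle holds on plane waves. The general problem remains open, and much of the work on curved spaces of higher dimension concerns symmetric spaces, following Lax and Phillips \cite{LP} and Helgason \cite{Hel84}. On a static product $\RR\times X$, with $X$ of odd dimension and of compact or noncompact type, the suitably shifted wave equation satisfies the principle when all root multiplicities of $X$ are even \cite{OS,Hel92,CV,BOP}. See \cite{BOS} for the converse in the noncompact case. Schimming and Schlichtkrull \cite{SS} treated harmonic manifolds, which include the spaces of constant curvature, and Branson and \'Olafsson \cite{BO} obtained many more Lorentzian examples by duality. To our knowledge, no necessary and sufficient condition has been given for a general Lorentzian symmetric space, in which time may be curved and compact and noncompact factors may occur together.

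We give such a condition here. The idea comes from the work of Marquette and Vinet \cite{MV} on the harmonic oscillator in the field of a Dirac monopole. They reduce the problem to sectors in which the charge $q$ and the magnetic quantum number $m$ play symmetric roles, and read off the representations of its symmetry algebra from the zeros of one polynomial. For integer $q$, and only then, the algebra also detects the angular momenta $l<|q|$ that the monopole removes, which form the kernel of a power of the Newman--Penrose operator $\eth$ \cite{NP}. Wave propagation is not considered in \cite{MV}. We observe that every symmetric space of rank one and even dimension is radially one of these sectors, and that on a product of two such spaces with matching spectra the removed multiplets are all that is left of the tail. Two other ingredients have a history. Differential intertwiners have been used to construct Huygens operators since Lagnese and Stellmacher \cite{LS}, in particular in an angular variable by Berest and Loutsenko \cite{BL} (see also \cite{BV,BW}), and to compute propagators on homogeneous spaces \cite{Cam}. To exclude odd multiplicities in higher rank we adapt the analysis of the poles of the Hadamard coefficients that Chalykh, Feigin and Veselov \cite{CFV} carried out in flat space.

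The main result is Theorem~\ref{thm:main}, which lists all Lorentzian symmetric spaces and all constants $b$ for which $\Box+b$ satisfies Huygens' principle. In rank three or more, even multiplicities are necessary. In rank two they are not, and the exceptions go beyond the conformally flat products of an anti-de Sitter space and a sphere. The sphere can be replaced by $\CC P^{2k+1}$, $\mathbb HP^k$ or $\mathbb OP^2$, which are the projective spaces of integer charge, but not by $\CC P^{2k}$, whose charge is a half-integer. These examples appear to be new. Allowing a true electromagnetic field on a two-dimensional factor, we obtain a second classification, Theorem~\ref{thm:field}, and from it the Huygens operators on Minkowski space of Theorem~\ref{thm:flat}. The earlier examples on Minkowski space known to us, with real coefficients or a real electromagnetic potential, can all be brought to the form $\Box+\text{potential}$, and these cannot. On curved spaces of dimension four, Huygens equations that are not self-adjoint were given by Czapor and McLenaghan \cite{CM}, after the study of products of two surfaces in \cite{Chu}, and we claim no novelty for Theorem~\ref{thm:field} in that dimension.

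Section~\ref{sec:setting} recalls Hadamard's criterion and the structure of Lorentzian symmetric spaces. The classification is stated in Section~\ref{sec:class}. Section~\ref{sec:sectors} relates the spaces of rank one to the monopole, and Section~\ref{sec:fields} treats the operators with a field. The proofs are in Section~\ref{sec:proofs}. Section~\ref{sec:conclusion} lists what is left open, and the Appendix states the classical formulas that we use.

\section{The operators and their Hadamard series}\label{sec:setting}

\subsection{The criterion}
Let $(M,g)$ be an analytic pseudo-Riemannian manifold of dimension $n$. Lorentzian metrics have signature $(-,+,\dots,+)$. We consider
\[
P=\Box_A+b,\qquad \Box_A=g^{ij}(\nabla_i+A_i)(\nabla_j+A_j),\qquad F=dA,
\]
where $A$ and $b$ are analytic with complex values, and we write $\Box$ when $A=0$. On a Lorentzian manifold, $P$ is a \emph{Huygens operator} if its local retarded and advanced fundamental solutions are supported on the light cone. All statements in this paper are local. The property is preserved by the transformations $P\mapsto f_1Pf_2$ with nonvanishing functions $f_1,f_2$, which change neither the conformal class of $g$ nor the field $F$.

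Fix a point $o$, normal coordinates $x\in T_oM$ and the gauge $x^iA_i=0$, and let $\sigma=g_o(x,x)$. The equation $\partial_\tau K=PK$ has a unique formal solution
\begin{equation}\label{eq:K}
K(\tau,x)=\tau^{-n/2}e^{-\sigma/4\tau}\sum_{j\ge0}U_j(x)\,\tau^j,\qquad U_0(o)=1,
\end{equation}
with $U_j$ analytic near $o$. We call it the formal kernel. The $U_j$ are the Hadamard coefficients, determined by
\begin{equation}\label{eq:transport}
U_0=(\det g/\det g_o)^{-1/4},\qquad (x\cdot\partial+j)\,(U_j/U_0)=U_0^{-1}PU_{j-1}.
\end{equation}
Hadamard's criterion \cite{Had,Gun88} states that $P$ is a Huygens operator if and only if $n$ is even, $n\ge4$, and for every $o$ the coefficient $U_p$, $p=n/2-1$, vanishes on the cone $\sigma=0$.

Expand $K$ in powers of $x$. Each Taylor coefficient is $\tau^{-n/2}$ times a formal Laurent series in $\tau$. Let $\Tc(P)$ be the complex vector space spanned by these coefficients, and let $\Res$ denote the coefficient of $\tau^{-1}$.

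\begin{lemma}\label{lem:res}
Let $M$ be Lorentzian of even dimension $n\ge4$. Then $P$ is a Huygens operator if and only if $\Res$ vanishes on $\Tc(P)$ for every $o$.
\end{lemma}

The space $\Tc(P)$ does not change when $K$ is multiplied by an analytic function of $x$ that is nonzero at $o$. By the uniqueness of \eqref{eq:K}, for a constant $c$ and for operators $P_1$, $P_2$ on the two factors of a product,
\begin{equation}\label{eq:product}
\Tc(P_1+P_2+c)=e^{c\tau}\operatorname{span}\{f_1f_2:\ f_i\in\Tc(P_i)\}.
\end{equation}
We apply the lemma only when the curvature tensor and $F$ are parallel and $b$ is constant. One point $o$ then suffices. Moreover the Taylor coefficients of $P$ are universal expressions in the values at $o$ of the metric, the curvature, $F$ and $b$, so that $\Tc(P)$ depends only on the complexification of these data. Multiplying $P$ by a constant $\epsilon\ne0$ replaces $\tau$ by $\epsilon\tau$. These two remarks carry formulas from one signature, or one sign of the curvature, to another.

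\subsection{Lorentzian symmetric spaces}
By the classification of Cahen and Wallach \cite{CW}, a Lorentzian symmetric space is locally a product
\begin{equation}\label{eq:decomp}
M=M_0\times X_1\times\dots\times X_k .
\end{equation}
The factor $M_0$ is flat, possibly a point, or is a plane wave with metric $2\,du\,dv+\sum_i(c_iy_i^2\,du^2+dy_i^2)$ and constant $c_i$. Each $X_i$ is an irreducible Riemannian symmetric space that is not flat, or a Lorentzian space of nonzero constant curvature. Exactly one factor contains the time direction.

Choose a maximal flat subspace $\af_i\subset T_oX_i$, a spacelike line if $X_i$ is Lorentzian. Let $\af=T_oM_0\oplus\af_1\oplus\dots\oplus\af_k$. We call $N=\dim\af$ the \emph{rank} of $M$, and write $\ip{\cdot}{\cdot}$ for the complex bilinear form induced by $g$ on $\af_\CC$ and on its dual. For $x\in\af_i$, the Jacobi operator $y\mapsto R(y,x)x$ has, on the orthogonal complement of $\af_i$ in $T_oX_i$, the eigenvalues $-\alpha(x)^2$ with multiplicities $\mu_\alpha$, where $\alpha$ runs over the positive restricted roots. With this convention the roots are real on factors of negative curvature and imaginary on factors of positive curvature. In all cases $\ip\alpha\alpha\ne0$. Summing over all the factors $X_i$, we set
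\[
\rho=\tfrac12\sum_{\alpha>0}\mu_\alpha\alpha,\qquad\text{and note that}\qquad n=N+\sum_{\alpha>0}\mu_\alpha .
\]
For a space of rank one, \emph{the curvature} means the sectional curvature of largest absolute value.

\section{The classification}\label{sec:class}

The operators $\Box+b$ with $b$ constant are the only ones with the principal part of $\Box$ that commute with all geodesic symmetries. Hadamard's problem for them has the following answer.

\begin{theorem}\label{thm:main}
Let $M$ be a Lorentzian symmetric space of dimension $n\ge2$, and let $b\in\CC$. Then $\Box+b$ is a Huygens operator if and only if $n$ is even, $n\ge4$, and one of the following holds.
\begin{enumerate}[label=(\Alph*)]
\item $M$ has constant curvature $\kappa\ne0$, and $b=-\kappa j(n-1-j)$ for an integer $j$ with $1\le j\le n/2-1$.
\item All the multiplicities $\mu_\alpha$ are even, and $b=\ip\rho\rho$.
\item $M$ is locally $L\times X$, where $L$ is Lorentzian of even dimension and constant curvature $\kappa\ne0$, and $X$ is one of
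\[
S^{2k},\qquad \CC P^{2k+1},\qquad \mathbb HP^k,\qquad \mathbb OP^2\qquad(k\ge1)
\]
or its noncompact dual, with curvature $-\kappa$, and $b=\ip\rho\rho$.
\end{enumerate}
\end{theorem}

In (B) the factor $M_0$ and the scales of the other factors are arbitrary. The $X_i$, if there are any, are spaces of constant curvature and odd dimension, compact simple Lie groups, $SU(2k)/Sp(k)$, $E_6/F_4$, or the noncompact duals of these. Case (A) is known \cite{Hel84,SS}, and the sufficiency of (B) is essentially contained in \cite{Gun65,OS,Hel92,CV,BO}. We include short proofs of both. What the theorem adds is family (C) and the completeness of the list.

When $X$ has constant curvature, the space in (C) is conformally flat. Otherwise the square of its Weyl tensor is a nonzero constant, because it equals that of the Riemannian product with the same complexification, which is not conformally flat. Such a space is not conformal to Minkowski space or to a plane wave, and a conformal map from it to another symmetric space is a homothety. These operators are therefore not transforms of those in (A) and (B).

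One example is $AdS_4\times\CC P^3$ with curvatures $-1$ and $1$. This is the ratio of the radii in the type IIA string background of \cite{ABJM}. The two factors contribute $\frac94$ and $-\frac94$ to $\ip\rho\rho$, so that \emph{the massless equation $\Box u=0$ on this background satisfies Huygens' principle}. An explicit solution is given in \eqref{eq:explicit} below.

\section{Spaces of rank one as sectors of the monopole}\label{sec:sectors}

For complex $m$, $q$ with $m-q\in\mathbb N=\{0,1,2,\dots\}$, let
\begin{equation}\label{eq:J}
\Jc_{m,q}=(1-\xi^2)\,\partial_\xi^2+\big(2q-2(m+1)\xi\big)\,\partial_\xi-(m+\tfrac12)^2 .
\end{equation}
For the physical values of the labels, and up to the sign convention for $q$, the operator $-\Jc_{m,q}$ is $\mathbf J^2+\frac14$ on the monopole harmonics \cite{WY} of charge $q$ and magnetic number $m$. Here $\xi=\cos\theta$, and the factor $(1-\xi)^{(m-q)/2}(1+\xi)^{(m+q)/2}$ has been removed. Differentiating \eqref{eq:J} gives
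\begin{equation}\label{eq:ladder}
\partial_\xi\,\Jc_{m,q}=\Jc_{m+1,q}\,\partial_\xi .
\end{equation}
After the exchange of $m$ and $q$ this is the intertwining relation of the operator $\eth$ used in \cite{MV}.

The operators \eqref{eq:J} arise in two geometric situations. In both, $\kappa\ne0$ is the curvature, $\theta^2=\kappa\sigma$, and $\xi=\cos\theta=1-\frac12\kappa\sigma+\dots$ is an analytic function of $\sigma$.

\paragraph{Spaces of rank one and even dimension.}
Let $\mu'$ and $\mu''$ be the multiplicities of the eigenvalues $\kappa\sigma/4$ and $\kappa\sigma$ of the Jacobi operator. On functions of $\sigma$,
\[
\Box=\kappa\big(\partial_\theta^2+(\tfrac12\mu'\cot\tfrac\theta2+\mu''\cot\theta)\,\partial_\theta\big),\qquad \ip\rho\rho=-\kappa\big(\tfrac14\mu'+\tfrac12\mu''\big)^2 .
\]
Hence $\Box+\ip\rho\rho$ acts as $\kappa\Jc_{m,q}$ with $q=-\frac14\mu'$ and $m=\frac14\mu'+\frac12(\mu''-1)$. The values, which are the same for a space and for its dual, are
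\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
 &\text{constant curvature, dimension }2a+2&\CC P^k&\mathbb HP^k&\mathbb OP^2\\ \hline
(\mu',\mu'')&(0,\,2a+1)&(2k-2,\,1)&(4k-4,\,3)&(8,\,7)\\
(m,q)&(a,\,0)&(\frac{k-1}2,\,\frac{1-k}2)&(k,\,1-k)&(5,\,-2)
\end{array}
\end{equation}

\paragraph{Surfaces with a field.}
On a surface of constant curvature $\kappa$ and of either signature, we say that a parallel field has charge $q\in\CC$ if $F_{ij}F^{ij}=-2\kappa^2q^2$. On the unit sphere, $A=-iq(1-\cos\theta)\,d\varphi$, and on functions of $\xi$
\[
\Box_A=(1-\xi^2)\,\partial_\xi^2-2\xi\,\partial_\xi-q^2\,\frac{1-\xi}{1+\xi}=(1+\xi)^q\big(\Jc_{q,q}+q^2+\tfrac14\big)(1+\xi)^{-q}.
\]
Thus for any $\kappa$ and either signature, $\Box_A-\kappa(q^2+\frac14)$ is radially conjugate to $\kappa\Jc_{q,q}$.

\medskip
We call $\Box+\ip\rho\rho$ in the first situation, and $\Box_A-\kappa(q^2+\frac14)$ in the second, an operator of \emph{type} $(\kappa;m,q)$, with $m=q$ in the second. The dimension is $2(m-q)+2$ in both. With $B_j$ the Bernoulli polynomials, set
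\begin{equation}\label{eq:ZPi}
Z_q^\kappa(\tau)=\sum_{j\ge0}\frac{(-\kappa)^jB_{2j}(q+\frac12)}{j!}\,\tau^{j-1},\qquad
\Pi^\kappa_{m,q}(z)=\prod_{l=q}^{m-1}\big(z+\kappa(l+\tfrac12)^2\big),
\end{equation}
where $l$ increases in steps of one and an empty product is $1$. The series $Z_q^1$ is the expansion of the heat trace of the monopole. Series of this kind for the compact spaces of rank one were computed in \cite{CaW}.

\begin{proposition}\label{prop:one}
If $P$ is of type $(\kappa;m,q)$, then $\Tc(P)$ is spanned by the series $\partial_\tau^j\,\Pi^\kappa_{m,q}(\partial_\tau)Z_q^\kappa$, $j\ge0$.
\end{proposition}

The formulas of the Appendix give
\begin{gather}
Z_q^\kappa-Z_{q+1}^\kappa=\kappa\,(2q+1)\,e^{-\kappa(q+\frac12)^2\tau},\label{eq:removed}\\
Z_q^\kappa(-\tau)=-Z_q^{-\kappa}(\tau),\qquad Z_{\pm1/4}^{4\kappa}=Z_0^\kappa .\label{eq:sym}
\end{gather}
Relation \eqref{eq:removed} says that raising the charge by one unit removes the multiplet $l=q$. Although $Z_0^\kappa$ and $Z_q^\kappa$ both diverge, for integer $q$ their difference is a finite sum over the removed multiplets $l<|q|$. This cancellation is responsible for the next statement.

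\begin{proposition}\label{prop:two}
Let $P_1$ be of type $(\kappa;a,0)$ and $P_2$ of type $(\kappa';m,q)$ with $\operatorname{Re}(m+q)\ge0$, and let $c\in\CC$. Then $\Res$ vanishes on $\Tc(P_1+P_2+c)$ if and only if $c=0$ and one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $\kappa'=-\kappa$, and $q$ is an integer with $q\le a$;
\item $\kappa'=-4\kappa$, and $2q-\frac12$ is an integer with $2q-\frac12\le a$.
\end{enumerate}
\end{proposition}

Case (i) can be checked on examples. Let $\xi_1$, $\xi_2$ be the variables of the two factors. When $\kappa'=-\kappa$, the difference $\xi_1-\xi_2$ is $\sigma$ times a nonvanishing function. Substitution shows that $\Jc_{a,0}(\xi_1)-\Jc_{m,q}(\xi_2)$ annihilates
\begin{equation}\label{eq:explicit}
\frac{\xi_1+2\xi_2+3}{(\xi_1-\xi_2)^4}\qquad\text{and}\qquad
\frac1{(1+\xi_2)(\xi_1-\xi_2)^2}-\frac1{(1+\xi_2)^2(\xi_1-\xi_2)}
\end{equation}
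for $(a,m,q)=(1,1,-1)$ and $(1,1,1)$ respectively. These give Hadamard's elementary solutions on $AdS_4\times\CC P^3$, and on $AdS_4\times S^2$ with a unit charge. Neither has a logarithmic term.

\section{Huygens operators with an electromagnetic field}\label{sec:fields}

\begin{theorem}\label{thm:field}
Let $L$ have dimension $2a+2$ and constant curvature $\kappa\neq0$. Let $\Sigma$ be a surface of constant curvature $\kappa'\ne0$ with a parallel field of charge $q$, $\operatorname{Re}q\ge0$. Suppose that one of the two is Lorentzian and the other Riemannian. Then $\Box_A+b$ on $L\times\Sigma$, with $b\in\CC$, is a Huygens operator if and only if
\[
b=-\kappa(a+\tfrac12)^2-\kappa'(q^2+\tfrac14)
\]
and either $\kappa'=-\kappa$ and $q\in\{0,1,\dots,a\}$, or $\kappa'=-4\kappa$ and $2q-\frac12\in\{0,1,\dots,a\}$.
\end{theorem}

For real $q$, the form $A$ can be taken imaginary when $\Sigma$ is Riemannian, and it describes a magnetic field. When $\Sigma$ is Lorentzian it can be taken real, and the equation has real coefficients. For $\kappa'=-\kappa$ the product is conformally flat, and the two choices of signature give two families on Minkowski space.

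\begin{theorem}\label{thm:flat}
Let $n\ge4$ be even and let $q,v\in\CC$.
\begin{enumerate}[label=(\roman*)]
\item Let $y\in\RR^{n-4}$, $\mathbf r\in\RR^3$, $r=|\mathbf r|$, and $\nabla\times\mathbf A=q\,\mathbf r/r^3$. The equation
\[
u_{tt}-\Delta_yu+(-i\nabla_{\mathbf r}-\mathbf A)^2u+\frac v{r^2}\,u=0
\]
satisfies Huygens' principle in $r>0$ if and only if $v=q^2$, $q\in\ZZ$ and $n\ge2|q|+4$.
\item Let $x\in\RR^{n-1}$ and $r=|x|$. The equation
\[
u_{tt}+\frac{2q}r\,u_t-\Delta_xu+\frac v{r^2}\,u=0
\]
satisfies Huygens' principle in $r>0$ if and only if $v=0$, $q\in\ZZ$ and $n\ge2|q|+4$.
\end{enumerate}
\end{theorem}

For $q\ne0$ the field $F$ is nonzero, so that neither equation is equivalent to one without first-order terms. In (i), Huygens' principle selects the centrifugal term that McIntosh and Cisneros \cite{MC} introduced to preserve the accidental degeneracies. The statements are local, and nothing is asserted about waves that have met the singular set $r=0$.

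\section{Proofs}\label{sec:proofs}

We first prove Lemma~\ref{lem:res} and the two propositions of Section~\ref{sec:sectors}. Sections~\ref{sec:even} and \ref{sec:odd} treat even and odd multiplicities, and the three theorems are deduced in Sections~\ref{sec:proofmain} and \ref{sec:prooffields}.

\subsection{The residue criterion}
The residues of the Taylor coefficients of $K$ are the coefficients of the formal power series
\[
V=\Res K=\sum_{k\ge0}\frac{(-\sigma/4)^k}{k!}\,U_{p+k}.
\]
It satisfies $V\equiv U_p$ modulo $\sigma$, and $PV=\Res\partial_\tau K=0$. If $V=0$, every homogeneous component of $U_p$ is divisible by $\sigma$. Being analytic, $U_p$ then vanishes on the real cone, and on the complex cone as well.

Conversely, suppose that $U_p$ vanishes on the real cone. So do its homogeneous components, and they are divisible by $\sigma$ because the real cone is Zariski dense in the complex one. Hence $\sigma$ divides $V$. Since $PV=0$, the lowest nonzero homogeneous component of $V$, if there were one, would be annihilated by the flat operator $g_o^{ij}\partial_i\partial_j$. But a harmonic polynomial divisible by $\sigma$ is zero. Therefore $V=0$, and Lemma~\ref{lem:res} follows from Hadamard's criterion. \qed

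\subsection{One factor of rank one}
We prove Proposition~\ref{prop:one}. By uniqueness the formal kernel is invariant under the isotropy group, and so it is a function of $\xi$. For a surface of charge $q$, let $K_{q,q}$ be the formal kernel multiplied by $((1+\xi)/2)^{-q}$. It solves $\partial_\tau K=\kappa\Jc_{q,q}K$. We claim that
\begin{equation}\label{eq:base}
K_{q,q}\big|_{\xi=1}=Z_q^\kappa .
\end{equation}
By scaling, take $\kappa=1$. The coefficients of both sides are polynomials in $q$, so that we may assume $2q\in\mathbb N$. The operator $\Box_A-q^2-\frac14$ is then defined on a line bundle over the unit sphere. It has the eigenvalues $-(l+\frac12)^2$, $l=q,q+1,\dots$, with multiplicities $2l+1$ \cite{WY}. On the diagonal its heat kernel has the asymptotic expansion $(4\pi)^{-1}K_{q,q}|_{\xi=1}$, and the sphere has area $4\pi$. The left side of \eqref{eq:base} is thus the expansion of $\sum_{l\ge q}(2l+1)e^{-\tau(l+1/2)^2}$, which is $Z^1_q$ by \eqref{eq:EM}.

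For $m-q\in\mathbb N$ define $K_{m,q}=(2\kappa\,\partial_\xi)^{m-q}K_{q,q}$. By \eqref{eq:ladder} it solves $\partial_\tau K=\kappa\Jc_{m,q}K$. Since $\partial_\xi\sigma=-2/\kappa$ at $\xi=1$, it has the form \eqref{eq:K} with $n=2(m-q)+2$ and $U_0(o)=1$. For a space of \eqref{eq:table} with labels $(m,q)$, it is therefore the formal kernel. Evaluating the differential equation at $\xi=1$ gives
\[
\big(\partial_\tau+\kappa(m+\tfrac12)^2\big)K_{m,q}\big|_{\xi=1}=-(m-q+1)\,K_{m+1,q}\big|_{\xi=1}.
\]
By induction, $K_{m,q}|_{\xi=1}$ is a nonzero multiple of $\Pi^\kappa_{m,q}(\partial_\tau)Z_q^\kappa$.

Finally, $\Jc_{m,q}(\xi-1)^j$ equals $-2j(j+m-q)(\xi-1)^{j-1}$ plus a multiple of $(\xi-1)^j$. The values at $\xi=1$ of $\partial_\tau^jK_{m,q}=(\kappa\Jc_{m,q})^jK_{m,q}$ are thus obtained from the Taylor coefficients of $K_{m,q}$ by an invertible triangular matrix, and they span $\Tc(P)$. \qed

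\subsection{Two factors and the removed multiplets}
We prove Proposition~\ref{prop:two} in three steps.

\paragraph{Reduction to one differential equation.}
Let $f=Z_0^\kappa$ and $h=e^{c\tau}Z_q^{\kappa'}$. By \eqref{eq:product} and Proposition~\ref{prop:one}, the space $\Tc(P_1+P_2+c)$ is spanned by the products
\[
\big(\partial_\tau^i\,\Pi^\kappa_{a,0}(\partial_\tau)f\big)\,\big(\partial_\tau^j\,\Pi^{\kappa'}_{m,q}(\partial_\tau-c)h\big),\qquad i,j\ge0 .
\]
A derivative has no residue, so that we may integrate by parts. With
\[
Q(z)=\Pi^\kappa_{a,0}(z)\,\Pi^{\kappa'}_{m,q}(-z-c),
\]
the condition becomes $\Res\big(h\,\partial_\tau^iQ(\partial_\tau)f\big)=0$ for all $i\ge0$. Write $f=\tau^{-1}+f_+$ and $h=\tau^{-1}+h_+$, with power series $f_+$ and $h_+$. Then
\[
\Res\big(h\,\partial_\tau^if\big)=f_+^{(i)}(0)+(-1)^ih_+^{(i)}(0)=D^{(i)}(0),
\]
where $D(\tau)=f(\tau)+h(-\tau)$ is a power series. By \eqref{eq:sym}, the condition is therefore
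\begin{equation}\label{eq:ODE}
Q(\partial_\tau)D=0,\qquad D=Z_0^\kappa-e^{-c\tau}Z_q^{-\kappa'} .
\end{equation}

\paragraph{Cancellation of the divergences.}
A formal solution of a nonzero linear differential equation with constant coefficients converges. Thus \eqref{eq:ODE} requires $D$ to converge. By \eqref{eq:asym}, the coefficient of $\tau^{j-1}$ in $Z_q^\kappa$ is
\[
\beta_j\kappa^j\big(\cos2\pi q+O(4^{-j})\big),\qquad \beta_j=\frac{2\,(2j)!}{j!\,(2\pi)^{2j}},\qquad \frac{\beta_{j-1}}{\beta_j}=\frac{2\pi^2}{2j-1}.
\]
Suppose first that $\cos2\pi q\ne0$. For $2\le i\le j$ we have $\beta_{j-i}/\beta_j\le(2\pi^2)^i/((2j-1)(2j-3))$. The coefficient of $\tau^{j-1}$ in $e^{-c\tau}Z_q^{-\kappa'}$ is therefore
\[
\beta_j(-\kappa')^j\cos(2\pi q)\Big(1+\frac{\pi^2c}{\kappa'j}+O(j^{-2})\Big).
\]
The $\beta_j$ grow faster than any geometric sequence, so that the convergence of $D$ implies
\[
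\Big(-\frac{\kappa'}\kappa\Big)^j\cos(2\pi q)\Big(1+\frac{\pi^2c}{\kappa'j}+O(j^{-2})\Big)=1+O(j^{-2}).
\]
The ratio of consecutive terms gives $\kappa'=-\kappa$. The limit then gives $\cos2\pi q=1$, that is $q\in\ZZ$, and the term in $1/j$ gives $c=0$.

Suppose next that $\cos2\pi q=0$, so that $q\in\pm\frac14+\ZZ$. By \eqref{eq:removed} and \eqref{eq:sym}, $Z_q^{-\kappa'}$ differs from $Z_0^{-\kappa'/4}$ by an entire function. The first case, with $(0,\kappa'/4)$ in place of $(q,\kappa')$, gives $\kappa'=-4\kappa$ and $c=0$.

\paragraph{The finite remainder.}
Assume now that $c=0$ and that $\kappa'$ and $q$ are as in one of these two cases. Let $q_0\in\{0,\frac14,-\frac14\}$ be congruent to $q$ modulo $\ZZ$. Then $Z_0^\kappa=Z_{q_0}^{-\kappa'}$, and \eqref{eq:removed} gives
\begin{equation}\label{eq:tail}
D=\pm\kappa'\sum_{l=\min(q,q_0)}^{\max(q,q_0)-1}(2l+1)\,e^{z_l\tau},\qquad z_l=\kappa'(l+\tfrac12)^2 .
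\end{equation}
The second factor of $Q$ has the zeros $z_l$ with $q\le l\le m-1$. The first has the zeros $-\kappa(l'+\frac12)^2$ with $0\le l'\le a-1$. The labels are now real, and $m\ge|q|\ge q_0$.

If $q\le q_0$, every exponent in \eqref{eq:tail} is a zero of the second factor. Then \eqref{eq:ODE} holds, and so does the inequality in (i) or (ii).

If $q>q_0$, the numbers $l+\frac12$ in \eqref{eq:tail} lie strictly between $0$ and $q+\frac12$. The exponents are distinct, their coefficients are nonzero, and none of them is a zero of the second factor. Hence \eqref{eq:ODE} holds exactly when all of them are zeros of the first. We have $z_l=-\kappa(l'+\frac12)^2$ with $l'\in\mathbb N$, where $l'=l$ if $\kappa'=-\kappa$, and $l'=2l+\frac12$ if $\kappa'=-4\kappa$. The largest $l$ is $q-1$, and the condition $l'\le a-1$ reads $q\le a$ in the first case and $2q-\frac12\le a$ in the second. \qed

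\subsection{Even multiplicities}\label{sec:even}
We first remove the plane waves. On a plane wave $du$ is parallel and null, so that $u$ is a linear function of the normal coordinates and $\Box f(u)=0$ for every $f$. The nonzero eigenvalues of the Jacobi operator are among the $-c_iu^2$. Since the curvature is parallel, they determine the volume density, and $U_0$ depends on $u$ only. By \eqref{eq:transport}, $U_j=0$ for $j\ge1$, as in \cite{Gun65}. The formal kernel is thus the flat one multiplied by $U_0$, and $\Tc(\Box)$ is that of flat space. By \eqref{eq:product} we may, and from now on do, assume that $M_0$ is flat. This changes neither the rank nor the roots.

\begin{lemma}\label{lem:even}
Let $n\ge4$ be even and let all the $\mu_\alpha$ be even. Then $\Box+\ip\rho\rho+c$ is a Huygens operator if and only if $c=0$.
\end{lemma}

\begin{proof}
The rank $N$ is even and at least $2$. Let $W$ be the product of the Weyl groups of the $X_i$, and
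\[
\Phi(\lambda)=\prod_{\alpha>0}\ \prod_{j=0}^{\mu_\alpha/2-1}\Big(\frac{\ip\lambda\alpha^2}{\ip\alpha\alpha^2}+j^2\Big),\qquad\lambda\in\af_\CC^* .
\]
Let $\ef\subset\af_\CC^*$ be a real form on which $\ip{\cdot}{\cdot}$ is positive definite, chosen as the sum of the $\af_i^*$ and of such a form for the flat factor. It is stable under $W$. We claim that $\Tc(\Box+\ip\rho\rho)$ consists of the integrals
\begin{equation}\label{eq:gauss}
\int_\ef f(\lambda)\,\Phi(\lambda)\,e^{-\tau\ip\lambda\lambda}\,d\lambda ,
\end{equation}
where $f$ runs over the $W$-invariant polynomials. By \eqref{eq:product} it is enough to check this for each factor. For the flat factor it is the Fourier representation of the Gaussian. For a Riemannian factor of noncompact type it follows from \eqref{eq:heat} and the facts stated after it. Each remaining factor has the same complexification as a space of noncompact type, possibly with the sign of the metric reversed. The reversal leaves $\Phi$ unchanged and replaces $\tau$ by $-\tau$. In a Gaussian integral of a polynomial this amounts, up to a constant factor, to multiplying the domain of integration by $i$, which gives \eqref{eq:gauss} again.

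Let $S$ be the unit sphere of $\ef$. If $G$ is a homogeneous polynomial of degree $2k$, then
\[
\int_\ef G\,e^{-\tau\ip\lambda\lambda}\,d\lambda=\tfrac12\,\Gamma(k+\tfrac N2)\,\tau^{-k-N/2}\int_SG\,d\omega ,
\]
and odd degrees contribute nothing. Hence, for every polynomial $G$,
\[
\Res\Big(e^{c\tau}\int_\ef G\,e^{-\tau\ip\lambda\lambda}\,d\lambda\Big)=\tfrac12\,c^{N/2-1}\int_SG(\sqrt c\,\omega)\,d\omega ,
\]
with $c^0=1$. Take $G=f\Phi$. If $c=0$, the right side vanishes for $N\ge4$. It also vanishes for $N=2$, because $n\ge4$ then forces the existence of a root, and $\Phi(0)=0$.

If $c\ne0$, define $f$ by $f(\sqrt c\,\omega)=\overline{\Phi(\sqrt c\,\omega)}$ for $\omega\in\ef$. This polynomial is $W$-invariant, and the integral becomes $\int_S|\Phi(\sqrt c\,\omega)|^2d\omega$. It is positive, since $\Phi$ is a product of nonzero affine functions, each of which vanishes on a set of measure zero in $S$. Lemma~\ref{lem:res} completes the proof.
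\end{proof}

\subsection{Odd multiplicities in rank three or more}\label{sec:odd}

\begin{lemma}\label{lem:odd}
If $N\ge3$ and $\Box+b$ is a Huygens operator, then all the $\mu_\alpha$ are even.
\end{lemma}

\begin{proof}
Let $w_j$ be the restriction of $U_j/U_0$ to $\af$. It is holomorphic near $0$ in $\af_\CC$. By the proof of Lemma~\ref{lem:res}, $w_p$ vanishes there on the complex null cone. We continue it along a null line up to a conjugate point and compute its leading singularity.

\emph{The recursion.} The $U_j$ are invariant under the isotropy groups of the $X_i$. On $\af$ we have $U_0=(\varpi/\delta)^{1/2}$, with $\varpi=\prod_{\alpha>0}\alpha^{\mu_\alpha}$ and $\delta=\prod_{\alpha>0}(\sinh\alpha)^{\mu_\alpha}$. By \eqref{eq:transport} and \eqref{eq:radial},
\begin{equation}\label{eq:rec}
w_0=1,\qquad (x\cdot\partial+j)\,w_j=\Lc w_{j-1},
\end{equation}
where
\[
\Lc=\varpi^{-1/2}\Big(\Delta_\af-\sum_{\alpha>0}\frac{\gamma_\alpha\ip\alpha\alpha}{\sinh^2\alpha}+b-\ip\rho\rho\Big)\varpi^{1/2}.
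\]
The coefficients of $\Lc$ are holomorphic outside the \emph{walls}, the hyperplanes on which some root takes a value in $i\pi\ZZ$.

\emph{A null vector on exactly one wall.} Fix a positive root $\alpha$ such that $\alpha/2$ is not a root, and let $\Hc$ be the wall $\alpha(x)=i\pi$. Its points are $x_0+x'$, where $x'\in\ker\alpha$ and $x_0$ is orthogonal to $\ker\alpha$. Such a point is null when $\ip{x'}{x'}=\pi^2/\ip\alpha\alpha$. The form is nondegenerate on $\ker\alpha$, which has dimension $N-1\ge2$. This equation thus defines an irreducible quadric that lies in no hyperplane of $\Hc$. Countably many hyperplanes cannot cover it, and so it contains a point $x_*$ that lies on no other wall. In particular no root vanishes at $x_*$.

\emph{Continuation.} Use the coordinates $x=sy$, with $s\in\CC^\times$ and $y\in\Hc$ close to $x_*$. Then \eqref{eq:rec} reads
\begin{equation}\label{eq:recs}
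\partial_s(s^jw_j)=s^{j-1}\Lc w_{j-1}.
\end{equation}
The line $\CC x_*$ meets the walls in a discrete set. Choose a path in the $s$-plane that avoids this set and leads from a small value of $s$ to a punctured neighbourhood of $s=1$. By \eqref{eq:recs} and induction, $w_1,\dots,w_p$ continue holomorphically along this path, for $y$ close enough to $x_*$. The continuation of $w_p$ still vanishes for $y=x_*$.

\emph{The leading pole.} Put $z=s-1=\alpha(x)/i\pi-1$. Let $\Nc_j$ be the space of finite sums $z^{-j}\sum_kf_k\log^kz$, with $f_k$ holomorphic near $x_*$. Differentiation maps $\Nc_j$ to $\Nc_{j+1}$. For $j\ge0$, every holomorphic primitive in $z$ of an element of $\Nc_{j+1}$ lies in $\Nc_j$. Only the terms of $\Lc$ with the roots $\alpha$ and $2\alpha$ are singular at $x_*$. Thus $\Lc$ maps $\Nc_j$ to $\Nc_{j+2}$, and
\[
\Lc z^{-j}\in\epsilon\,\big(j(j+1)-\gamma\big)z^{-j-2}+\Nc_{j+1},\qquad \epsilon=-\frac{\ip\alpha\alpha}{\pi^2},\qquad\gamma=\gamma_\alpha+\gamma_{2\alpha}.
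\]
Starting from $w_0=1$, equation \eqref{eq:recs} now gives, for $j\ge1$,
\[
w_j\in C_jz^{-j}+\Nc_{j-1},\qquad C_j=\frac\epsilon j\,\big(\gamma-j(j-1)\big)\,C_{j-1},\qquad C_0=1 .
\]
Set $y=x_*$ and let $z\to0$ along a ray. Then $z^pw_p\to C_p$, so that $C_p=0$. Hence $\gamma=j(j-1)$ for some integer $j$.

By \eqref{eq:radial}, $\gamma=\nu(\nu-1)$ with $\nu=\frac12(\mu_\alpha+\mu_{2\alpha})$. Therefore $\nu\in\{j,1-j\}$, and $\mu_\alpha+\mu_{2\alpha}$ is even. If $2\alpha$ were a root, $\mu_\alpha$ would be even and $\mu_{2\alpha}$ odd. So $2\alpha$ is not a root, and $\mu_\alpha$ is even.
\end{proof}

For $N=2$ the quadric in this proof consists of two points, which may lie on a wall of the other factor. This is how the spaces of family (C) escape the argument.

\subsection{The classification}\label{sec:proofmain}
We prove Theorem~\ref{thm:main}. By Hadamard's criterion we may assume that $n\ge4$ is even. Put $c=b-\ip\rho\rho$. If all multiplicities are even, Lemma~\ref{lem:even} gives case (B). Suppose that one of them is odd. By Lemma~\ref{lem:odd}, only $N=1$ and $N=2$ remain.

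If $N=1$, then $M$ has constant curvature $\kappa\ne0$ and dimension $n=2a+2$. Integration by parts gives
\[
\Res\big(e^{c\tau}\,\partial_\tau^j\,\Pi^\kappa_{a,0}(\partial_\tau)Z_0^\kappa\big)=(-c)^j\,\Pi^\kappa_{a,0}(-c).
\]
By Lemma~\ref{lem:res} and Proposition~\ref{prop:one}, the condition is $c=\kappa(l+\frac12)^2$ with $0\le l\le a-1$. Since $\ip\rho\rho=-\kappa(a+\frac12)^2$, this is $b=-\kappa(a-l)(a+l+1)$, which is case (A).

If $N=2$, then $M$ is a product of two factors of rank one. Indeed, a single Lorentzian factor of rank two in \eqref{eq:decomp} would be a flat plane. The two dimensions have the same parity. A factor of rank one and odd dimension is a line or has constant curvature, and has no odd multiplicity. Both dimensions are therefore even, and $M=L\times X$ with $L$ Lorentzian of constant curvature $\kappa\ne0$ and $X$ as in \eqref{eq:table}. For every entry of that table, $m+q\ge0$, $q\le0$ and $2q\in\ZZ$. In Proposition~\ref{prop:two}, alternative (ii) is thus impossible, and (i) reduces to $c=0$, $\kappa'=-\kappa$ and $q\in\ZZ$. The last condition excludes exactly the $\CC P^k$ with $k$ even and their duals. Since $\CC P^1=S^2$, this is case (C). \qed

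\subsection{The operators with a field}\label{sec:prooffields}
Theorem~\ref{thm:field} is Lemma~\ref{lem:res} combined with Proposition~\ref{prop:two} for $m=q$.

For Theorem~\ref{thm:flat}, put $n=2a+4$ and $E=r\partial_r$, and write each equation as $-Pu=0$. In case (i), with $\Box_A$ the operator of charge $q$ on the unit sphere,
\[
r^2P=r^2(-\partial_t^2+\Delta_y)+(E+\tfrac12)^2-\tfrac14+\Box_A-v .
\]
The metric $r^{-2}(-dt^2+dy^2+dr^2)$ defines a space $L$ of dimension $2a+2$ and curvature $-1$, on which
\[
\Box_L+(a+\tfrac12)^2=r^2(-\partial_t^2+\Delta_y)+(E-a-\tfrac12)^2 .
\]
Since $r^{a+1}Er^{-a-1}=E-a-1$,
\[
r^{a+3}\,P\,r^{-a-1}=\big[\Box_L+(a+\tfrac12)^2\big]+\big[\Box_A-q^2-\tfrac14\big]+q^2-v .
\]

In case (ii), let $\Sigma$ have the metric $r^{-2}(-dt^2+dr^2)$, of curvature $-1$, and let $A=q\,dt/r$. Then $F_{ij}F^{ij}=-2q^2$ and
\[
\Box_A+q^2+\tfrac14=-r^2\partial_t^2-2qr\,\partial_t+(E-\tfrac12)^2 .
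\]
With $L$ the unit sphere of dimension $2a+2$, we have $r^2\Delta_x=(E+a+\frac12)^2-(a+\frac12)^2+\Box_L$, and hence
\[
r^{a+3}\,P\,r^{-a-1}=\big[\Box_L-(a+\tfrac12)^2\big]+\big[\Box_A+q^2+\tfrac14\big]-v .
\]

In both cases $\kappa'=-\kappa$, and the charge is defined up to sign. By Theorem~\ref{thm:field}, $P$ is a Huygens operator exactly when the constant outside the brackets vanishes and $\pm q\in\{0,1,\dots,a\}$. \qed

\section{Concluding remarks}\label{sec:conclusion}

On a Lorentzian symmetric space, Huygens' principle holds for one of three reasons. The constant $b$ may correspond to a zero of the Plancherel polynomial of a space of constant curvature. The Hadamard series of every factor may terminate, as it does for even multiplicities. Or two factors of rank one may have divergent series that cancel, up to the multiplets removed by a monopole of integer charge. The last mechanism produces the projective spaces of Theorem~\ref{thm:main}. When the monopole is a real field, it produces the equations of Theorem~\ref{thm:flat}, where each removed multiplet costs two dimensions.

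Hadamard's problem for general metrics is not settled here, and two narrower questions also remain. We have admitted a field only on a surface multiplied by a space of constant curvature, and we have not classified the Huygens operators with an arbitrary parallel field, or those acting on homogeneous vector bundles. Nor do we know whether the two equations of Theorem~\ref{thm:flat} with $n=6$ and $|q|=1$, with their other real forms, are the only Huygens equations with a nonzero real or imaginary field on six-dimensional Minkowski space.

\appendix
\section{Classical formulas}

\paragraph{Bernoulli polynomials.}
They satisfy $B_{2j}(x+1)-B_{2j}(x)=2j\,x^{2j-1}$, which gives \eqref{eq:removed}, and
\[
\sum_{j\ge0}B_{2j}(q+\tfrac12)\,\frac{z^{2j}}{(2j)!}=\frac{z\cosh qz}{2\sinh(z/2)} .
\]
For $q=\pm\frac14$ the right side is $z/(4\sinh(z/4))$, which gives the second relation of \eqref{eq:sym}. The first is immediate from \eqref{eq:ZPi}. The poles are simple and lie in $2\pi i\ZZ$, and those at $\pm2\pi i$ give, for every fixed $q\in\CC$,
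\begin{equation}\label{eq:asym}
(-1)^jB_{2j}(q+\tfrac12)=\frac{2\,(2j)!}{(2\pi)^{2j}}\,\big(\cos2\pi q+O(4^{-j})\big).
\end{equation}
For $x>0$ and $\tau\to0^+$, the Euler--Maclaurin formula gives
\begin{equation}\label{eq:EM}
\sum_{k\ge0}2(k+x)\,e^{-\tau(k+x)^2}\sim\sum_{j\ge0}\frac{(-1)^jB_{2j}(x)}{j!}\,\tau^{j-1}.
\end{equation}

\paragraph{Symmetric spaces.}
The following facts are in \cite{Hel78,HelGGA,HS}. We put $\mu_{2\alpha}=0$ when $2\alpha$ is not a root. If both $\alpha$ and $2\alpha$ are roots, then $\mu_\alpha$ is even and $\mu_{2\alpha}$ is odd. With $\delta=\prod_{\alpha>0}(\sinh\alpha)^{\mu_\alpha}$, the radial part of $\Box$ satisfies
\begin{equation}\label{eq:radial}
\delta^{1/2}\big(\Box_{\rm rad}+\ip\rho\rho\big)\delta^{-1/2}=\Delta_\af-\sum_{\alpha>0}\frac{\gamma_\alpha\ip\alpha\alpha}{\sinh^2\alpha},\qquad
\gamma_\alpha=\tfrac14\,\mu_\alpha(\mu_\alpha+2\mu_{2\alpha}-2).
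\end{equation}
On a Riemannian symmetric space of noncompact type, the heat kernel of $\Box+\ip\rho\rho$ is a constant multiple of
\begin{equation}\label{eq:heat}
\int_{\af^*}e^{-\tau\ip\lambda\lambda}\,\varphi_\lambda(x)\,|\mathbf c(\lambda)|^{-2}\,d\lambda ,
\end{equation}
where $\varphi_\lambda$ is the spherical function and $\mathbf c$ is Harish-Chandra's function \cite{Gan}. Up to a constant, \eqref{eq:K} is the asymptotic expansion of this kernel, and it may be differentiated term by term. The Taylor coefficients of $\varphi_\lambda$ at $o$ are $W$-invariant polynomials in $\lambda$, and by the Harish-Chandra isomorphism they span all such polynomials. When the multiplicities are even, the formula of Gindikin and Karpelevich shows that $|\mathbf c|^{-2}$ is a constant multiple of the polynomial $\Phi$ of Lemma~\ref{lem:even}.

\begin{thebibliography}{99}\small
\bibitem{Had} J.~Hadamard, \emph{Lectures on Cauchy's Problem in Linear Partial Differential Equations}, Yale University Press, 1923.
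\bibitem{Mat} M.~Mathisson, Le probl\`eme de M.~Hadamard relatif \`a la diffusion des ondes, Acta Math. 71 (1939) 249.
\bibitem{Had42} J.~Hadamard, The problem of diffusion of waves, Ann. of Math. 43 (1942) 510.
\bibitem{Ste} K.~L.~Stellmacher, Eine Klasse huyghenscher Differentialgleichungen und ihre Integration, Math. Ann. 130 (1955) 219.
\bibitem{Gun65} P.~G\"unther, Ein Beispiel einer nichttrivialen Huygensschen Differentialgleichung mit vier unabh\"angigen Variablen, Arch. Rational Mech. Anal. 18 (1965) 103.
\bibitem{LP} P.~D.~Lax and R.~S.~Phillips, An example of Huygens' principle, Comm. Pure Appl. Math. 31 (1978) 415.
\bibitem{Hel84} S.~Helgason, Wave equations on homogeneous spaces, in \emph{Lie Group Representations III}, Lecture Notes in Math. 1077, Springer, 1984.
\bibitem{OS} G.~\'Olafsson and H.~Schlichtkrull, Wave propagation on Riemannian symmetric spaces, J. Funct. Anal. 107 (1992) 270.
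\bibitem{Hel92} S.~Helgason, Huygens' principle for wave equations on symmetric spaces, J. Funct. Anal. 107 (1992) 279.
\bibitem{CV} O.~A.~Chalykh and A.~P.~Veselov, Integrability and Huygens' principle on symmetric spaces, Comm. Math. Phys. 178 (1996) 311.
\bibitem{BOP} T.~Branson, G.~\'Olafsson and A.~Pasquale, The Paley--Wiener theorem and the local Huygens' principle for compact symmetric spaces: the even multiplicity case, Indag. Math. 16 (2005) 393.
\bibitem{BOS} T.~Branson, G.~\'Olafsson and H.~Schlichtkrull, Huyghens' principle in Riemannian symmetric spaces, Math. Ann. 301 (1995) 445.
\bibitem{SS} R.~Schimming and H.~Schlichtkrull, Helmholtz operators on harmonic manifolds, Acta Math. 173 (1994) 235.
\bibitem{BO} T.~Branson and G.~\'Olafsson, Helmholtz operators and symmetric space duality, Invent. Math. 129 (1997) 63.
\bibitem{MV} I.~Marquette and L.~Vinet, Symmetry algebra of a charged harmonic oscillator in the field of the Dirac magnetic monopole, arXiv preprint, October 2026.
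\bibitem{NP} E.~T.~Newman and R.~Penrose, Note on the Bondi--Metzner--Sachs group, J. Math. Phys. 7 (1966) 863.
\bibitem{LS} J.~E.~Lagnese and K.~L.~Stellmacher, A method of generating classes of Huygens' operators, J. Math. Mech. 17 (1967) 461.
\bibitem{BL} Yu.~Berest and I.~Loutsenko, Huygens' principle in Minkowski spaces and soliton solutions of the Korteweg--de Vries equation, Comm. Math. Phys. 190 (1997) 113.
\bibitem{BV} Yu.~Berest and A.~P.~Veselov, Huygens' principle and integrability, Russian Math. Surveys 49:6 (1994) 5.
\bibitem{BW} Yu.~Berest and P.~Winternitz, Huygens' principle and separation of variables, Rev. Math. Phys. 12 (2000) 159.
\bibitem{Cam} R.~Camporesi, Harmonic analysis and propagators on homogeneous spaces, Phys. Rep. 196 (1990) 1.
\bibitem{CFV} O.~A.~Chalykh, M.~V.~Feigin and A.~P.~Veselov, Multidimensional Baker--Akhiezer functions and Huygens' principle, Comm. Math. Phys. 206 (1999) 533.
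\bibitem{CM} S.~R.~Czapor and R.~G.~McLenaghan, Hadamard's problem of diffusion of waves, Acta Phys. Polon. B Proc. Suppl. 1 (2008) 55.
\bibitem{Chu} K.~C.~Chu, \emph{Contributions to the study of the validity of Huygens' principle for the non-self-adjoint scalar wave equation on Petrov type D spacetimes}, thesis, University of Waterloo, 2000.
\bibitem{Gun88} P.~G\"unther, \emph{Huygens' Principle and Hyperbolic Equations}, Academic Press, 1988.
\bibitem{CW} M.~Cahen and N.~Wallach, Lorentzian symmetric spaces, Bull. Amer. Math. Soc. 76 (1970) 585.
\bibitem{ABJM} O.~Aharony, O.~Bergman, D.~L.~Jafferis and J.~Maldacena, $\mathcal N=6$ superconformal Chern--Simons-matter theories, M2-branes and their gravity duals, JHEP 10 (2008) 091.
\bibitem{WY} T.~T.~Wu and C.~N.~Yang, Dirac monopole without strings: monopole harmonics, Nucl. Phys. B 107 (1976) 365.
\bibitem{CaW} R.~S.~Cahn and J.~A.~Wolf, Zeta functions and their asymptotic expansions for compact symmetric spaces of rank one, Comment. Math. Helv. 51 (1976) 1.
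\bibitem{MC} H.~V.~McIntosh and A.~Cisneros, Degeneracy in the presence of a magnetic monopole, J. Math. Phys. 11 (1970) 896.
\bibitem{Hel78} S.~Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press, 1978.
\bibitem{HelGGA} S.~Helgason, \emph{Groups and Geometric Analysis}, Academic Press, 1984.
\bibitem{HS} G.~Heckman and H.~Schlichtkrull, \emph{Harmonic Analysis and Special Functions on Symmetric Spaces}, Academic Press, 1994.
\bibitem{Gan} R.~Gangolli, Asymptotic behaviour of spectra of compact quotients of certain symmetric spaces, Acta Math. 121 (1968) 151.
\end{thebibliography}

\end{document}
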